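\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Vet}{\mathrm{Vet}}
\newcommand{\econ}{\textbf{Economic statement.}\ }
\newcommand{\formal}{\par\smallskip\textbf{Formal statement.}\ }

\title{\textbf{One Splitting Is Enough: A Short Proof of the Indispensable-Country Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How coherent can a network of agreements become if one country refuses to take part in its repair? \citet{uchiyama2026} bounds the answer from above and below in terms of that country's partner graph, and these bounds identify who holds bargaining power. We give a short, self-contained proof of his theorem. The two measures of connectivity in his upper and lower bounds turn out to be the same number. Both bounds then follow from one orthogonal splitting of the inconsistencies: the upper bound by setting one component to zero, and the lower bound by the Cauchy--Schwarz inequality. The argument also tightens his outer bounds and removes their extra hypothesis.

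\medskip
\noindent\textbf{Keywords:} multilateral agreements; higher-order networks; spectral gap; veto players.\\
\textbf{JEL codes:} D85, C71, C78.
\end{abstract}

\section{Introduction}

Suppose a country has agreements with two blocs, and no procedure compares its terms with one bloc against its terms with the other. The remaining countries may reconcile every arrangement among themselves. A discrepancy that enters the country from the first bloc and leaves toward the second will still go unnoticed, and only a procedure that includes the country can find it.

\citet{uchiyama2026} makes this observation quantitative. He measures the strength of a system of three-party checks by its \emph{coherence gap}. His Theorem~6, on indispensable countries, brackets the gap that can be reached without a given country. It is the central structural result of that paper: it links the core, equilibrium bargaining and hold-up to the shape of each country's agreements. This paper proves it in full by a shorter route.

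\textbf{The argument.} The original upper bound is a corrected connectivity $\hat\lambda$ of the country's partner graph, and the original lower bound uses a second one, $\nu$. We show that $\hat\lambda=\nu$, because the two corrections are inverse operators (Proposition~\ref{prop:one}). We then show that the test directions used for the upper bound are the entire orthogonal complement of the inconsistencies that avoid the country (Proposition~\ref{prop:split}). The same coordinates therefore serve for both bounds, and the lower bound takes one chain of inequalities (Theorem~\ref{thm:main}).

\textbf{Why the proof is shorter.} The original proof, the only earlier one we know, treats the two bounds separately. For the upper bound it projects in the full network, proves that the projection is nonzero, and invokes Rayleigh monotonicity. For the lower bound it takes a Hodge decomposition in the network without the country, minimizes over one scalar, distinguishes cases according to the size of another, and finally estimates $\nu$ by a perturbation argument. Here the identity of Proposition~\ref{prop:one} replaces the nonvanishing argument, Rayleigh monotonicity and the perturbation estimate. Bounding the size of an inconsistency by its residuals replaces the minimization and the cases.

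\textbf{Earlier work.} The theorem, its definitions and the test directions are Uchiyama's. So is the idea of separating the checks that contain the country from the rest and comparing them by the triangle inequality; our splitting agrees with the one in his lower bound after a change of variable. Reading the checks at a vertex as a graph Laplacian goes back to \citet{garland1973}; see \citet{lew2025} for a recent treatment. Bounding a reciprocal eigenvalue by contributions from two pieces and their overlap is in the spirit of the Mayer--Vietoris estimates of \citet{mcgowan1993}, which build on \citet{dodziuk1982}. Proposition~\ref{prop:one} can be viewed as a resolvent identity for the Kron reduction of the network onto the country's partners \citep{dorflerbullo2013}. We use no result from these papers, only elementary linear algebra.

\textbf{What is new.} Our contributions are the shorter proof, the equality $\hat\lambda=\nu$, outer bounds that hold without the original restriction $\kappa<1$, and a sharper lower bound that is attained on four countries (Corollary~\ref{cor:sharp}). Corollary~\ref{cor:bargain} rederives the bargaining consequence, so that the whole passage from partner graphs to equilibrium shares can be checked here.

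\section{Framework: checks and partner graphs}\label{sec:framework}

Countries and their bilateral links form a finite connected simple graph $G=(V,E)$. An \emph{adjustment} $z\in\R^E$ assigns numbers $z_{ij}=-z_{ji}$ to the links. The \emph{inconsistencies} are the adjustments with zero net flow at every country. They form the cycle space $C$ of $G$. A \emph{check} is a triangle $ijk$ of $G$, and its \emph{residual} is $z_{ij}+z_{jk}+z_{ki}$. Given a set of checks, let $Dz$ be the vector of residuals. The coherence gap of the set is
\[
\Gamma=\min_{0\ne z\in C}\frac{\|Dz\|^2}{\|z\|^2}.
\]

Fix a country $x$ whose set $N$ of partners (neighbours in $G$) has at least two elements, and assume that $G-x$ is connected. Let $T$ be the existing checks and $A$ a set of further checks, none containing $x$. Unless stated otherwise, $D$ and $\Gamma$ refer to $T\cup A$.

\textbf{The partner graph.} The graph $\Lk(x)$ has vertex set $N$ and an edge $jk$ for every check $xjk$. It does not depend on $A$. Let $L_x$ be its Laplacian, and let $U$ be the space of vectors on $N$ whose entries sum to zero. Let $M$ and $M'$ be the $N\times N$ blocks of $L_G^+$ and $L_{G-x}^+$, the pseudo-inverses of the Laplacians of $G$ and $G-x$. With $f$ ranging over the nonzero vectors of $U$, put
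\begin{align*}
\lambda&=\min_f\frac{f^\top L_xf}{f^\top f},&
\hat\lambda&=\min_f\frac{f^\top L_xf}{f^\top(I-M)f},\\
\kappa&=\max_f\frac{f^\top M'f}{f^\top f},&
\nu&=\min_f\frac{f^\top(I+M')L_x(I+M')f}{f^\top(I+M')f}.
\end{align*}
Thus $\lambda=\lambda_2(L_x)$, which vanishes exactly when $\Lk(x)$ is disconnected. Proposition~\ref{prop:one} shows that the denominator in $\hat\lambda$ is positive.

\textbf{The other countries.} Let $C'\subseteq C$ consist of the inconsistencies that vanish on the links at $x$; it is the cycle space of $G-x$. For $w\in C'$, let $D'w$ be the residuals of the checks not containing $x$, and let $w_{\Lk}$ be the restriction of $w$ to the edges of $\Lk(x)$. Put
\[
\gamma=\inf_{w\in C',\ w\ne0}\frac{\|D'w\|^2}{\|w\|^2},\qquad
\mu=\inf_{w\in C',\ w_{\Lk}\ne0}\frac{\|D'w\|^2}{\|w_{\Lk}\|^2},
\]
with $\inf\emptyset=\infty$. Since $\|w_{\Lk}\|\le\|w\|$, we have $\mu\ge\gamma$. These six quantities are the $\lambda$, $\hat\lambda_x$, $\kappa_x$, $\nu_x$, $\gamma_{-x}$ and $\mu_x$ of \citet{uchiyama2026}.

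\section{Indispensable countries}\label{sec:main}

\subsection{One measure of connectivity}

Let $\Pi$ subtract the mean of a vector on $N$, and define symmetric operators on $U$ by
\[
S=\Pi(I-M),\qquad R=\Pi(I+M').
\]

\begin{proposition}[The two corrections agree]\label{prop:one}
\econ Correcting the partner graph for the surrounding network gives the same connectivity whether the correction is computed with the country or without it.
\formal $S=R^{-1}$ is positive definite, and $\lambda\le\hat\lambda=\nu\le(1+\kappa)\lambda$.
\end{proposition}

\subsection{One splitting}

For $f\in U$, let $s_f$ be the adjustment equal to $f_j$ on the link from $x$ to $j$ and to zero on links not at $x$. Let $P$ be the orthogonal projection of $\R^E$ onto $C$. Orient each edge $jk$ of $\Lk(x)$ and write $(\nabla f)_{jk}=f_j-f_k$, so that $\|\nabla f\|^2=f^\top L_xf$.

\begin{proposition}[Splitting at a country]\label{prop:split}
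\econ Every inconsistency is the sum of a part that avoids the country and an orthogonal part generated on its links. The checks of the other countries see only the first part.
\formal Every $z\in C$ can be written as $z=w+Ps_f$ with $w\in C'$ and $f\in U$. For every such pair $(w,f)$,
\begin{equation}\label{eq:split}
\|z\|^2=\|w\|^2+f^\top Sf,\qquad
\|Dz\|^2=\|D'w\|^2+\|\nabla f+w_{\Lk}\|^2.
\end{equation}
\end{proposition}

\subsection{The bounds}

All the lower bounds below are values of one function,
\[
\Phi(t,m)=\Big(\frac1\gamma+\frac{1+1/m}{t}\Big)^{-1}=\frac{m\gamma t}{(1+m)\gamma+mt},
\]
which is nondecreasing in $t$ and in $m$. In degenerate cases we use the first expression, with $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}[Indispensable countries]\label{thm:main}
\econ No checks built without a country can lift the gap above the corrected connectivity of its partner graph. If that graph is disconnected, the gap stays at zero. If the other countries check their own links strongly enough, the gap comes close to this ceiling.
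\formal Let $x$ have at least two partners, let $G-x$ be connected, and let no check in $A$ contain $x$. Then
\begin{equation}\label{eq:main}
\frac{\lambda\gamma}{1+\gamma+\lambda}\ \le\ \frac{\mu\gamma\nu}{(1+\mu)\gamma+\mu\nu}\ \le\ \Gamma(T\cup A)\ \le\ \hat\lambda=\nu\ \le\ (1+\kappa)\lambda.
\end{equation}
In particular, $\Gamma(T\cup A)=0$ whenever $\Lk(x)$ is disconnected. If $\kappa<1$, the chain extends on both sides:
\begin{equation}\label{eq:outer}
\frac{\lambda(1-\kappa)^2\gamma}{(1+\gamma)(1+\kappa)+\lambda(1-\kappa)^2}\le\frac{\lambda\gamma}{1+\gamma+\lambda},\qquad
(1+\kappa)\lambda\le\frac{\lambda}{1-\kappa}.
\end{equation}
\end{theorem}

Together, \eqref{eq:main} and \eqref{eq:outer} contain every inequality in Theorem~6 of \citet{uchiyama2026}, under the same hypotheses. His remaining assertions concern the ratio of the inner bounds, which for $\nu>0$ is now exactly
\[
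\frac{\Phi(\nu,\mu)}{\hat\lambda}=\frac1{1+1/\mu+\nu/\gamma}.
\]
It is at least one half when $\mu\ge2$ and $\gamma\ge2\nu$. It tends to one as $1/\mu$ and $\nu/\gamma$ tend to zero, whatever the value of $\kappa$.

\subsection{How sharp are the bounds?}

The last step in the proof of Theorem~\ref{thm:main} amounts to bounding the larger eigenvalue of a $2\times2$ matrix by its trace. Keeping the eigenvalue gives more.

\begin{corollary}[A sharper floor]\label{cor:sharp}
\econ The same data certify a higher level of coherence, and some networks attain it.
\formal If $\gamma$ and $\nu$ are positive and finite, then $\Gamma\ge\theta>\Phi(\nu,\mu)$, where $\theta$ is the smaller root of $t^2-(\gamma+\nu+\gamma/\mu)\,t+\gamma\nu=0$. There is a network of four countries with $\Gamma=\theta$ and $\hat\lambda=(1+\kappa)\lambda$.
\end{corollary}

\subsection{From indispensability to bargaining power}

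Let $A(K)$ be the set of unchecked triangles within a coalition $K$, and fix a target $0<g\le\bar g=\Gamma(T\cup A(V))$. The coalition \emph{wins} if $\Gamma(T\cup A(K))\ge g$. Put $c_i=\Gamma(T\cup A(V\setminus\{i\}))$ and $\underline g=\min_ic_i$. The indispensable countries form the set $\Vet_g=\{i:c_i<g\}$. Adding checks cannot lower the gap, so every winning coalition contains $\Vet_g$.

The $n=|V|$ countries bargain as in \citet{baronferejohn1989}. A uniformly drawn proposer names a winning coalition containing itself and a division of a unit surplus among its members. If any member refuses, play restarts, with discount factor $\delta<1$. As in \citet{uchiyama2026}, we consider stationary subgame perfect equilibria in which all proposals pass and indifferent responders accept. Write $y_i$ for the equilibrium payoffs, and $\eta$ for the minimum of $\sum_{j\in K\setminus\Vet_g}y_j$ over winning coalitions $K$.

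\begin{corollary}[Equilibrium shares]\label{cor:bargain}
\econ Patient indispensable countries share the entire surplus equally, and Theorem~\ref{thm:main} gives tests for being one of them.
\formal Let $k=|\Vet_g|\ge1$. (a) Each $i\in\Vet_g$ receives $y_i=(1-\delta\eta)/(\delta k+n(1-\delta))$. (b) As $\delta\to1$, $y_i\to1/k$ on $\Vet_g$ and $y_i\to0$ elsewhere. (c) For $x$ as in Theorem~\ref{thm:main} and $A=A(V\setminus\{x\})$, the limit share of $x$ is positive if $\hat\lambda<g$ and zero if $\Phi(\nu,\mu)\ge g$. If $g$ is uniform on $(\underline g,\bar g]$, the expected limit share of any country $i$ is $(\bar g-\underline g)^{-1}\int_{c_i}^{\bar g}dg/|\Vet_g|$.
\end{corollary}

This is Theorem~7 of \citet{uchiyama2026}. Our proof of (a) and (b) is his payoff argument, reorganized around the price of the cheapest winning coalition. That veto players capture the surplus in bargaining of this kind goes back to \citet{winter1996}.

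\section{Conclusion}

A country's hold on coherence is measured by one number, the corrected connectivity of its partner graph. The reachable gap can fall below that number for two reasons, both visible in \eqref{eq:split}. The other countries may check their own cycles weakly, which costs the term $\nu/\gamma$. Inconsistencies among the country's partners may also mask those on its own links, which costs the term $1/\mu$.

\appendix
\section{Definitions and proofs}

\textbf{Notation.} Let $(dp)_{ij}=p_j-p_i$ for $p\in\R^V$. Then $d^*z$ is the net inflow of $z$ at each country, $C=\ker d^*$, $L_G=d^*d$ and $P=I-dL_G^+d^*$. Differences cancel around a triangle, so $Dd=0$ and hence $DP=D$. Vectors on $N$ are extended by zero to larger vertex sets. On a connected graph with Laplacian $L$, if the entries of $h$ sum to zero, the solutions of $Lp=h$ are $L^+h$ plus a constant.

\subsection*{Proofs}

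\noindent\emph{Proof of Proposition~\ref{prop:one}.} Given $f\in U$, solve $L_{G-x}\,p=f$, choosing the constant so that $p$ sums to zero on $N$. Then $p|_N=\Pi M'f=Rf-f$. Now put $p_x=0$ and restore the links at $x$. This adds $p_j$ to the Laplacian of $p$ at each partner $j$, and gives the value $-\sum_{j\in N}p_j=0$ at $x$. Hence
\[
L_G\,p=f+p|_N=Rf .
\]
It follows that $\Pi MRf=p|_N=Rf-f$, that is, $SRf=f$.

So $S=R^{-1}$. Replacing $f$ by $Rf$ turns the quotient defining $\hat\lambda$ into $(Rf)^\top L_x(Rf)/f^\top Rf$. This is the quotient defining $\nu$, because $L_x$ annihilates constants. Finally, $I\preceq R\preceq(1+\kappa)I$ gives $(1+\kappa)^{-1}I\preceq S\preceq I$, and therefore $\lambda\le\hat\lambda\le(1+\kappa)\lambda$. \hfill$\square$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:split}.} For $z\in C$ we have $\langle z,Ps_f\rangle=\langle z,s_f\rangle=\sum_jz_{xj}f_j$, and the vector $(z_{xj})_{j\in N}$ itself lies in $U$. So $z$ is orthogonal to every $Ps_f$ exactly when it vanishes on the links at $x$. Thus $C$ is the orthogonal sum of $C'$ and $\{Ps_f:f\in U\}$. Since $d^*s_f=f$, we have $\|Ps_f\|^2=\|f\|^2-f^\top L_G^+f=f^\top Sf$, which gives the first identity. For the second, $Dz=D(w+s_f)$. A check $xjk$ has residual $f_j+w_{jk}-f_k$, and every other check sees only $w$. \hfill$\square$

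\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.} Setting $w=0$ in \eqref{eq:split} gives $\Gamma\le\hat\lambda$, and $\hat\lambda=\nu\le(1+\kappa)\lambda$ by Proposition~\ref{prop:one}.

The bound $\Phi(\nu,\mu)\le\Gamma$ is trivial if $\gamma$ or $\nu$ is zero, so assume that both are positive; then $\mu>0$ too. Write $z\in C$ as $w+Ps_f$, and put $a=\|D'w\|$ and $b=\|\nabla f+w_{\Lk}\|$. Then $\|Dz\|^2=a^2+b^2$ and $\|\nabla f\|\le b+\|w_{\Lk}\|\le b+a/\sqrt\mu$. By the definitions of $\gamma$ and $\hat\lambda=\nu$, followed by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
\|z\|^2=\|w\|^2+f^\top Sf\ \le\ \frac{a^2}{\gamma}+\frac{(b+a/\sqrt\mu)^2}{\nu}\ \le\ \Big(\frac1\gamma+\frac{1+1/\mu}{\nu}\Big)\|Dz\|^2 .
\end{equation}
Hence $\Gamma\ge\Phi(\nu,\mu)$.

The remaining lower bounds are $\Phi\big(\lambda\frac{(1-\kappa)^2}{1+\kappa},\gamma\big)\le\Phi(\lambda,\gamma)\le\Phi(\nu,\mu)$, which hold by monotonicity. The remaining upper bound follows from $(1+\kappa)(1-\kappa)\le1$. \hfill$\square$

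\medskip
\noindent\emph{Proof of Corollary~\ref{cor:sharp}.} The expression between the two inequalities in \eqref{eq:key} is a positive definite quadratic form in $(a,b)$, with trace $1/\Phi(\nu,\mu)$ and determinant $1/(\gamma\nu)$. The reciprocals of its eigenvalues are therefore the roots of the stated polynomial. So $\|z\|^2\le\|Dz\|^2/\theta$, and $1/\theta$ is smaller than the trace.

For the example, take the complete graph on $\{x,1,2,3\}$ with checks $x12$, $x23$ and $123$, and $A=\emptyset$. The partner graph is a path on three vertices, so $\lambda=1$. Since $G-x$ is a triangle, $R=\frac43I$, $\kappa=\frac13$ and $\nu=\hat\lambda=\frac43$. The circulation around $123$ spans $C'$ and gives $\gamma=3$ and $\mu=\frac92$. The polynomial is $t^2-5t+4$, so $\theta=1$, whereas $\Phi(\nu,\mu)=\frac45$. The circulation with value one around $x13$ shares one link with each check, so it has $\|Dz\|^2=3=\|z\|^2$. Hence $\Gamma=1$. \hfill$\square$

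\medskip
\noindent\emph{Proof of Corollary~\ref{cor:bargain}.} The payoffs are nonnegative and sum to one. Let $q=\eta+\sum_{i\in\Vet_g}y_i$ be the smallest total payoff of a winning coalition. An indispensable country $i$ receives $\delta y_i$ when another country proposes. When it proposes itself, it pays each other member $j$ of a cheapest winning coalition $\delta y_j$ and keeps $\delta y_i+1-\delta q$. Thus
\[
n(1-\delta)\,y_i=1-\delta q .
\]
So $y_i$ is constant on $\Vet_g$, and substituting $q=\eta+ky_i$ gives (a). If $j\notin\Vet_g$, then $V\setminus\{j\}$ wins, so $y_j\le1-q\le1-\delta q\le n(1-\delta)$. This gives (b). Part (c) follows from (b), from the bounds $\Phi(\nu,\mu)\le c_x\le\hat\lambda$ of Theorem~\ref{thm:main}, and from integrating the limit share over $g$. \hfill$\square$

\end{document}
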